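\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\z{\mathfrak{z}}
\def\h{\mathfrak{h}}
\def\p{\mathfrak{p}}
\def\A{\mathfrak{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\N{\mathcal{N}}
\def\V{\mathcal{V}}
\def\X{\mathcal{X}}
\def\Sol{\mathcal{S}}
\def\Pri{\mathcal{P}}
\def\Rem{\mathcal{R}}
\def\dd{\mathrm{d}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}
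\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Scal}{Scal}

\title{\textbf{Locality in non-linear gauge theories\\ and in general relativity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fundamental interactions are described by non-linear gauge theories. Free Abelian gauge theories are known to violate the locality axiom of general local covariance, which asks that the observables of a region inject into those of any larger one. We decide this axiom for the non-linear classical theories, without perturbation theory and for data of any size.

For Yang--Mills fields with compact connected group $G$, coupled to scalar and Dirac fields in $3+1$ dimensions, we study the extension of Cauchy data from a compact region. If the principal bundle is dynamical, locality holds exactly when $G$ is simply connected. If it is fixed, locality holds exactly when the charges of the matter fields generate the centre of the Lie algebra as a convex cone. For pure Yang--Mills theory we construct Poisson algebras of observables on all four-dimensional globally hyperbolic spacetimes. For semisimple $G$ and fixed bundles they satisfy all the axioms of general local covariance.

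For the Einstein equation we prove a Runge theorem. Solutions of the constraints on an open set $U\subseteq\Sigma$ can be matched on compact subsets by solutions on $\Sigma$ if and only if $\Sigma\setminus U$ has no compact component. This holds in vacuum with $\Lambda\geq0$ and with Yang--Mills--Higgs matter of non-negative potential. The obstruction is the positivity of energy.
\end{abstract}

\section{Introduction}

The algebraic approach describes a field theory by the way its observables are attached to spacetime regions. Its version for curved backgrounds is the principle of general local covariance of Brunetti, Fredenhagen and Verch \cite{BFV03}. Each globally hyperbolic spacetime carries an algebra, a Poisson algebra in the classical case, subject to four axioms:
\begin{description}
\item[Covariance] Causal embeddings induce homomorphisms, functorially;
\item[Locality] These homomorphisms are injective;
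\item[Causality] The algebras of causally disjoint regions commute;
\item[Time-slice axiom] An embedding whose image contains a Cauchy hypersurface induces an isomorphism.
\end{description}

Dappiaggi and Lang \cite{DL12} found that the Maxwell field violates locality, and Sanders, Dappiaggi and Hack \cite{SDH14} traced the violation to Gauss' law. Benini's thesis \cite{Ben14}, which builds on \cite{BDHS14}, shows that no quotient repairs it once the observables separate the solutions. When the bundle is allowed to vary, magnetic fluxes cause a second violation \cite{BSS14}. Later work has treated these violations as a feature of gauge theory and has developed homotopical versions of the axioms, see for instance \cite{BBS20}. On the non-linear side, Benini, Schenkel and Schreiber \cite{BSS18} constructed the stack of Yang--Mills solutions and proposed its Poisson algebra of observables as the next step.

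The last chapter of \cite{Ben14} calls for a non-perturbative study of locality and raises three questions. Does the axiom hold for non-Abelian Yang--Mills fields and for the Einstein equation? Is it restored by the charged field of the Maxwell--Dirac system? Which fields, if any, can remove the magnetic violation? We answer these questions at the classical level.

\subsubsection*{Constraints, holes and locality}

An observable of a small region becomes zero in a large one when it detects only solutions that cannot be continued. Locality is therefore an extension problem for the constraint equations. The shape of the complement turns out to be decisive. Where the complement of a compact region reaches infinity, every violation of the constraints can be pushed away. A bounded component, which we call a \emph{hole}, has to be filled, and each theory has its own obstruction to doing so.

Much is known about such problems in general relativity. Localized gluing \cite{Cor00,CD03,CIP05} works near a given solution, and either assumes the absence of symmetries or leaves finitely many obstructions. The extension and gluing theorems of \cite{Czi18,CR22,MOT23} concern almost flat data. These results control the solution at infinity. We give up that control, since the locality axiom does not ask for it, and in exchange need neither smallness nor genericity. For Yang--Mills data, extension theorems on Euclidean domains are due to Oh and Tataru \cite{OT19}, and compactly supported solutions of underdetermined elliptic equations were studied by Delay \cite{Del12}. That dynamical charges and monopoles destroy conserved fluxes is a familiar principle in physics, see \cite{CHMP21}.

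\subsubsection*{Results obtained}

Our basic result is Theorem~\ref{thmExt}. For the Einstein--Yang--Mills--Higgs constraints, and for Gauss' law on a fixed background, every solution near a compact domain without holes extends to the whole manifold. This is true in every space dimension $n\geq3$.

On a fixed background of dimension $3+1$, a hole carries a magnetic charge in $\pi_1(G)$ and an electric charge in the centre $\z$ of the Lie algebra. We show that these are the only obstructions to filling it (Theorem~\ref{thmFill}). With dynamical bundles, locality holds if and only if $G$ is simply connected. With a fixed bundle, it holds if and only if the matter charges generate $\z$ as a convex cone (Theorem~\ref{thmYM}). Thus a single commuting Dirac field does not restore locality, and the magnetic violation is removed by non-Abelian gauge bosons but never by matter.

For pure Yang--Mills fields we go on to construct a functor from four-dimensional globally hyperbolic spacetimes to Poisson algebras. It satisfies all four axioms exactly when $G$ is semisimple (fixed bundles) or simply connected (dynamical bundles), see Theorem~\ref{thmFunctor}. We know of no earlier non-perturbative example of an interacting gauge theory in four dimensions that satisfies all the axioms.

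With gravity the answer changes. Locality holds for $U\subseteq\Sigma$ if and only if $\Sigma\setminus U$ has no compact component, which is the condition in Runge's theorem for holomorphic functions (Theorem~\ref{thmRunge}). No choice of gauge group or of scalar matter with non-negative potential alters this. As a by-product, the space of vacuum data on any connected non-compact manifold is weakly contractible, and every continuous diffeomorphism invariant function of vacuum data on $\R^n$ is constant (Corollary~\ref{corVacuum}).

\subsubsection*{Outline}

Section~\ref{secPre} introduces holes, the models and their observables, and a parametrix that preserves supports. Section~\ref{secExt} proves the extension theorem. Section~\ref{secYM} is devoted to Yang--Mills fields on a fixed background and Section~\ref{secGR} to the Einstein equation. Section~\ref{secEnd} lists what remains open.

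\section{Preliminaries}\label{secPre}

We collect here the notions and tools common to both models. Manifolds are smooth, oriented and without boundary, and spatial manifolds have dimension $n\geq3$. Fields are smooth unless stated otherwise. A property holds \emph{near} a set if it holds on some neighbourhood of it. Throughout, $G$ is a compact connected Lie group. Its Lie algebra $\g$ carries an invariant inner product and has centre $\z$.

\subsection{Domains and holes}

\begin{definition}
A \emph{domain} in a manifold $\Sigma$ is a compact submanifold $K$ of codimension zero with smooth boundary, possibly empty or disconnected. A \emph{hole} of $K$ is the closure of a relatively compact component of $\Sigma\setminus K$. The union $\widehat K$ of $K$ with its holes is a domain without holes. An open set $U\subseteq\Sigma$ is \emph{Runge} if $\Sigma\setminus U$ has no compact component.
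\end{definition}

\begin{lemma}\label{lemTop}
Let $\Sigma$ be connected and let $U\subseteq\Sigma$ be open and non-empty.
\begin{enumerate}
\item If $U$ is Runge, then $\widehat K\subseteq U$ for every domain $K\subseteq U$.
\item If $U$ is not Runge, there is a domain $D\subseteq U$ which has no holes in $U$ but has a hole in $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be a hole of $K\subseteq U$. Since $\partial W\subseteq U$, the set $W\setminus U$ is compact and open in $\Sigma\setminus U$. It is thus a union of compact components, and it is empty if $U$ is Runge.

Now let $Z$ be a compact component of the locally compact space $\Sigma\setminus U$. It is contained in a compact, relatively open subset $Z'$. Choose a domain $W_0$ with $Z'\subseteq\Int W_0$ which misses the rest of $\Sigma\setminus U$ and also one point of $U$. Then $\emptyset\neq\partial W_0\subseteq U$. Let $D_0\subseteq U$ be a closed tubular neighbourhood of $\partial W_0$, and let $D$ be its union with its holes in $U$. The component of $\Sigma\setminus D_0$ containing $Z$ lies in $W_0$ and is not contained in $U$. Its closure is therefore a hole of $D$ in $\Sigma$.
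\end{proof}

Let $n=3$ and let $P$ be a principal $G$-bundle near a domain $K$. It has a characteristic class in $\mathrm H^2(K;\pi_1(G))$. The value of this class on the boundary of a hole $W$ is the \emph{magnetic charge} $m(W)\in\pi_1(G)$.

\begin{lemma}\label{lemBundle}
For $n=3$, the bundle $P$ extends to $\Sigma$ if and only if $m(W)=0$ for every hole $W$.
\end{lemma}

\begin{proof}
The classifying space $BG$ is simply connected and $\pi_2(BG)=\pi_1(G)$. So the only obstruction is the image of the characteristic class in $\mathrm H^3(\Sigma,K;\pi_1(G))$. By excision and duality this group is a sum of copies of $\pi_1(G)$, one for each hole. The components of the obstruction are the $m(W)$.
\end{proof}

\subsection{The constraint equations}

Fix an orthogonal representation $V$ and a unitary representation $V'$ of $G$. Either may be zero.

\paragraph{The Yang--Mills model.} Cauchy data on a principal bundle $P$ over $\Sigma$ consist of a connection $A$, an $\ad(P)$-valued $(n-1)$-form $E$, a scalar field $\phi$ of type $V$ with momentum $\varpi$, and a commuting spinor $\psi$ of type $V'$. We regard $\varpi$ as a density and $\psi$ as a half-density. The only constraint is Gauss' law,
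\begin{equation}\label{eqGauss}
\dd_AE=\rho,\qquad \la\rho,\xi\ra=\la\varpi,\xi\phi\ra+\la\psi,i\xi\psi\ra\quad(\xi\in\g).
\end{equation}
It involves the Hermitian product on spinors but not the background metric.

\paragraph{The Einstein model.} Here $V'=0$, and the data also include a Riemannian metric $g$ and a symmetric tensor $k$. Put $\pi=k-(\tr k)g$. Besides \eqref{eqGauss} we impose
\begin{equation}\label{eqEinstein}
\tfrac12\big(\Scal_g-|k|^2+(\tr k)^2\big)=\mu,\qquad \Div_g\pi=J.
\end{equation}
With densities converted into tensors by $g$, the sources are
\[
\mu=\tfrac12\big(|E|^2+|F_A|^2+|\varpi|^2+|\dd_A\phi|^2\big)+\V(\phi),\qquad
J_i=\la E^j,(F_A)_{ij}\ra+\la\varpi,(\dd_A\phi)_i\ra,
\]
where $\V$ is a smooth invariant potential. If $\V\geq0$, the dominant energy condition $\mu\geq|J|$ holds. For trivial $G$ and $V=0$ we obtain the vacuum constraints with cosmological constant $\Lambda=\V$.

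In both models a \emph{solution} means a solution of the constraints. Two properties of these equations will be used. The first is covariance. A compactly supported isotopy of $\Sigma$ lifts by parallel transport to $P$ and to the spinor bundle, and the pull-back of a solution is a solution.

The second is semilinearity, which appears in the variables of Landau and Lifshitz \cite[\S96]{LL75}:
\[
\h^{ij}=(\det g)\,g^{ij},\qquad \p^{ij}=(\det g)\,\pi^{ij}.
\]
These are tensor densities, and $(g,k)\mapsto(\h,\p)$ is a fibrewise diffeomorphism onto the pairs with $\h$ positive definite. Up to terms quadratic in $\partial g$,
\[
\Scal_g=g^{ij}g^{ab}(\partial_i\partial_ag_{jb}-\partial_i\partial_jg_{ab})
=-\partial_i\partial_jg^{ij}-g^{ij}\partial_i\partial_j\log\det g=-(\det g)^{-1}\partial_i\partial_j\h^{ij}.
\]
Multiply \eqref{eqEinstein} by $\det g$ and view $E$ as a vector density. For data $x$ the constraints then take the form
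\begin{equation}\label{eqSemi}
\Phi(x):=\Pri(\h,\p,E)+\N(x)=0 .
\end{equation}
Here $\Pri$ is a linear block-diagonal operator, defined with fixed background connections. In every chart its principal part is
\[
\big(-\tfrac12\partial_i\partial_j\h^{ij},\ \partial_j\p^{ij},\ \partial_iE^i\big).
\]
Once the remaining fields are given, $\N$ is a smooth function of the base point and of $\h,\partial\h,\p,E$. In the Yang--Mills model only the third component is present.

\subsection{Observables and the locality axiom}

We write $\Sol(U)$ for the solutions on $U$, in one of two senses. With \emph{fixed bundle}, the bundle is part of the background and is restricted along inclusions. With \emph{dynamical bundle}, $\Sol(U)$ comprises the solutions on all bundles over $U$.

\begin{definition}\label{defObs}
An \emph{observable} on $U$ is a function $O:\Sol(U)\to\R$ for which there is a compact set $K\subseteq U$ with the following property: $O(x_j)\to O(x)$ whenever, after suitable identifications of the bundles near $K$, $x_j\to x$ uniformly on $K$ with all derivatives. For $U\subseteq\Sigma$ open, the \emph{push-forward} of $O$ is the observable $x\mapsto O(x|_U)$ on $\Sigma$. The inclusion is \emph{local} if the push-forward is injective.
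\end{definition}

An observable takes the same value on solutions that are gauge equivalent near $K$. Locality is therefore implied by the \emph{extension property}: for every $x\in\Sol(U)$ and every compact $K\subseteq U$, some solution on $\Sigma$ agrees with $x$ near $K$. All our positive results establish this stronger property. They apply to any class of compactly supported gauge invariant functionals, whatever its regularity.

In the Einstein model we do not require invariance under diffeomorphisms. Corollary~\ref{corVacuum} shows that this would leave only constants on $\R^n$.

\subsection{A parametrix that preserves supports}

Fix $n<p<\infty$. For a domain $\Omega$, let $W^{m,p}_\Omega$ be the Sobolev space of sections on $\Sigma$ supported in $\Omega$, and let $L^p_\Omega=W^{0,p}_\Omega$.

Let $\theta\in C_c^\infty(\R^n)$ have integral one and support in a ball. We use Bogovski\u\i's operators $\B^1,\dots,\B^n$. By \cite[Section~3, Theorem~3.2]{CM10} they are pseudodifferential operators of order $-1$ with
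\[
\partial_i\B^if=f-\theta\textstyle\int f ,
\]
and $\supp\B^if$ lies in the convex hull of $\supp f$ and that ball. Operators of this kind were applied to constraint equations in \cite{OT19,MOT23}.

\begin{lemma}\label{lemPar}
Let $\Omega$ be a domain. There is a linear operator $T$, from sources to variations of $(\h,\p,E)$, such that for every $m\geq0$ the maps
\[
T:W^{m,p}_\Omega\to W^{m+2,p}_\Omega\times W^{m+1,p}_\Omega\times W^{m+1,p}_\Omega,
\qquad \Rem:=\Pri T-\mathrm{id}:W^{m,p}_\Omega\to W^{m+1,p}_\Omega
\]
are bounded.
\end{lemma}

\begin{proof}
Cover $\Omega$ by finitely many charts onto $\R^n$ in which $\Omega$ is either everything or a half-space. In each chart take the ball inside $\Int\Omega$. By convexity, the $\B^i$ preserve compact support in $\Omega$. For a source $(f^0,f^i,f')$ compactly supported in the chart, put $a^{ij}=\B^jf^i$ and $s^{ijl}=\B^la^{[ij]}$, and define
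\[
h^{ij}=-(\B^i\B^j+\B^j\B^i)f^0,\qquad
w^{ij}=a^{(ij)}+\partial_l\big(s^{ilj}+s^{jli}\big),\qquad e^i=\B^if' .
\]
The tensors $h$ and $w$ are symmetric, and the three operators have orders $-2,-1,-1$. Modulo smoothing operators, $-\frac12\partial_i\partial_jh^{ij}=f^0$ and $\partial_ie^i=f'$. Since $s^{jli}$ is skew in $j,l$, we also have $\partial_jw^{ij}=\partial_ja^{(ij)}+\partial_la^{[il]}=f^i$ modulo smoothing operators. The lower order terms of $\Pri$ contribute operators of order $-1$. Define $T$ by splitting the source with a partition of unity and adding the local results.
\end{proof}

\section{Extension in the absence of holes}\label{secExt}

This section treats both models at once, on a given bundle $P$ over $\Sigma$. We first solve the constraints on an arbitrary set of small volume. Then we compress a large domain into such a set by a diffeomorphism. The compression is the device behind Gromov's $h$-principle on open manifolds \cite{Gro86}. Volumes refer to an auxiliary metric.

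\begin{lemma}\label{lemSmall}
Let $\Omega$ be a domain and let $x$ be arbitrary data on $\Sigma$. There is $\varepsilon>0$ with the following property. Suppose that $\chi\in C_c^\infty(\Sigma,[0,1])$ satisfies
\[
\vol(\Omega\cap\supp\chi)<\varepsilon,\qquad \supp\big(\chi\Phi(x)\big)\subseteq\Omega .
\]
Then there is a smooth variation $y$ supported in $\Omega$ such that $\Phi(x+y)=0$ where $\chi=1$.

If $x$ depends continuously on a parameter in a compact space, then $\varepsilon$ can be chosen uniformly and $y$ continuously, with $y=0$ whenever $\Phi(x)=0$.
\end{lemma}

\begin{proof}
We look for $y=Tf$ with $f\in L^p_\Omega$. By \eqref{eqSemi},
\[
\Phi(x+Tf)=f+\Theta(f),\qquad \Theta(f)=\Phi(x)+\Rem f+\N(x+Tf)-\N(x).
\]
It suffices to solve
\begin{equation}\label{eqFix}
f=-\chi\,\Theta(f),
\end{equation}
because then $\Phi(x+Tf)=(1-\chi)\Theta(f)$. The right-hand side of \eqref{eqFix} is supported in $\Omega$.

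Since $p>n$, the operator $T$ maps $L^p_\Omega$ boundedly into $C^1\times C^0\times C^0$, and $\Rem$ maps it boundedly into $C^0$. On a small closed ball of $L^p_\Omega$, the perturbed $\h$ is therefore positive definite, and $\Theta$ is bounded and Lipschitz with values in $L^\infty(\Omega)$. The ball and the constants do not depend on $\chi$. Multiplication by $\chi$ has norm at most $\varepsilon^{1/p}$ from $L^\infty(\Omega)$ to $L^p_\Omega$. So for small $\varepsilon$ the map $-\chi\Theta$ is a contraction of the ball, and \eqref{eqFix} has a unique solution there.

If $f\in W^{m,p}_\Omega$, then $\Rem f$ and all the arguments of $\N(x+Tf)$ are locally in $W^{m+1,p}$. This space is stable under composition with smooth functions, so \eqref{eqFix} gives $f\in W^{m+1,p}_\Omega$. Hence $f$ and $Tf$ are smooth on $\Sigma$.

The fixed point depends continuously on parameters in $L^p$, and the same induction gives continuity in every $W^{m,p}$. If $\Phi(x)=0$, the fixed point is $f=0$.
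\end{proof}

\begin{lemma}\label{lemStep}
Let $K\subseteq\Int K'$ be domains, and assume that $K$ has no holes. Let $x$ be data on $\Sigma$ which solve the constraints near $K$. Then there are a variation $y$ and an isotopy $\Psi_t$ starting at the identity, both compactly supported in $\Sigma\setminus K$, such that $\Psi_1^*(x+y)$ solves the constraints near $K'$.

For a compact family of such data, all solving the constraints on one neighbourhood of $K$, the isotopy and the neighbourhood of $K'$ can be chosen once and for all, and $y$ has the properties stated in Lemma~\ref{lemSmall}.
\end{lemma}

\begin{proof}
Add a thin collar to $K$ to obtain a domain $K^+\subseteq\Int K'$, still without holes, near which $x$ is a solution. Choose a domain $L$ with $K'\subseteq\Int L$, and put $\Omega=L\setminus\Int K^+$. No component of $\Int\Omega$ is contained in $K'$. Indeed, such a component would have its boundary in $K^+$, and its closure would be a hole.

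Take $\varepsilon$ from Lemma~\ref{lemSmall}. By Vitali's covering theorem there are finitely many disjoint closed coordinate balls $B_a\subseteq\Int\Omega$ with $\vol(\Omega\setminus\bigcup_aB_a)<\varepsilon$. In a connected manifold of dimension at least two, finitely many disjoint closed balls can be carried into any non-empty open set by a compactly supported isotopy: shrink the balls and move their centres. We use this to carry the $B_a$ out of $K'$ within $\Int\Omega$. The inverse isotopy $\Psi_t$ satisfies
\[
\Psi_1(K')\subseteq\Int L\setminus\textstyle\bigcup_aB_a .
\]
Choose $\chi$ compactly supported in the open set on the right and equal to one near $\Psi_1(K')$. Since $\Phi(x)$ vanishes near $K^+$, Lemma~\ref{lemSmall} applies. It makes $x+y$ a solution near $\Psi_1(K')$, and covariance gives the claim. The choices depend on $x$ only through $K^+$ and $\varepsilon$, which proves the statement on families.
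\end{proof}

\begin{theorem}\label{thmExt}
Consider the Yang--Mills model or the Einstein model, with any potential, on a principal bundle over a connected manifold $\Sigma$ of dimension $n\geq3$. Let $K\subseteq\Sigma$ be a domain without holes. Then every solution defined near $K$ agrees near $K$ with a solution on all of $\Sigma$.
\end{theorem}

\begin{proof}
If $\Sigma$ is compact, then $K=\Sigma$ and there is nothing to prove. Otherwise exhaust $\Sigma$ by domains without holes, $K=K_0$ and $K_i\subseteq\Int K_{i+1}$. With a cut-off function, extend the given solution to data $x_0$ on $\Sigma$. Lemma~\ref{lemStep} yields inductively data $x_{i+1}$ which solve the constraints near $K_{i+1}$ and equal $x_i$ near $K_i$. The sequence is eventually constant on every compact set, and its limit is the required solution.
\end{proof}

\begin{remark}[One pole in each hole]
If $K$ has holes, delete an interior point from each of them. The theorem extends the solution to the rest of $\Sigma$, provided that the bundle extends. This is the analogue of Runge's approximation by rational functions with one pole in each hole.
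\end{remark}

\section{Yang--Mills model}\label{secYM}

In this section $n=3$ and the metric is part of the background. We determine which holes can be filled, deduce when locality holds, and then pass from Cauchy data to spacetimes.

\subsection{Gauge symmetry and Gauss' law}

The linearization of $\dd_AE$ at a pair $(A,E)$ is $L(a,e)=\dd_Ae+[a\wedge E]$. It is classical that its cokernel consists of infinitesimal symmetries, see \cite{AMM81}. We need a version with prescribed support, compare \cite{Del12}.

\begin{lemma}\label{lemLin}
Let $\Omega$ be a domain and let $(A,E)$ be any smooth pair. Let $\mathfrak s$ be the space of sections $\eta$ of $\ad(P)$ over $\Omega$ with $\dd_A\eta=0$ and $[E,\eta]=0$. On the annihilator of $\mathfrak s$ in $L^p_\Omega$, the operator $L$ has a linear right inverse $Q$ which is bounded from $W^{m,p}_\Omega$ to $W^{m+1,p}_\Omega$ for every $m\geq0$.
\end{lemma}

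\begin{proof}
By Lemma~\ref{lemPar}, $L(0,Tf)=f+\Rem_Af$, where $\Rem_A$ gains one derivative. In particular $\Rem_A$ is compact on $L^p_\Omega$. Consider the map
\[
(f,v)\mapsto L\big((0,Tf)+v\big),
\]
where $v$ ranges over the smooth variations supported in $\Int\Omega$. Its range contains a closed subspace of finite codimension, so it is closed, and a finite-dimensional space of $v$'s is enough to obtain all of it.

Integration by parts shows that $\mathfrak s$ annihilates the range. Conversely, a section $\eta\in L^{p'}(\Omega)$ which annihilates the range satisfies $\dd_A\eta=0$ and $[E,\eta]=0$ weakly in $\Int\Omega$. It is then smooth and belongs to $\mathfrak s$. So the range is the annihilator of $\mathfrak s$, and we obtain a bounded right inverse $r\mapsto(f,v)$. Put $Qr=(0,Tf)+v$. The identity $f=r-Lv-\Rem_Af$ gives the higher estimates by induction.
\end{proof}

The $\z$-component $E_\z$ of the electric field is an ordinary $\z$-valued form. For a solution near a domain $K$, the \emph{electric charge} of a hole $W$ is
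\[
q(W)=\int_{\partial W}E_\z\in\z .
\]
The \emph{charge cone} $\C\subseteq\z$ is the convex cone generated by all possible values of $\rho_\z$ in \eqref{eqGauss}. Decompose $V$ and $V'$ under $\z$. Each charge occurring in $V$ contributes a line to $\C$, and each charge occurring in $V'$ contributes a half-line. Hence $\C$ is finitely generated and closed. Without spinors it is a linear subspace.

\begin{theorem}\label{thmFill}
Let $\Sigma$ be a connected three-manifold and let $x$ be a solution of the Yang--Mills model near a domain $K$.
\begin{enumerate}
\item If $x$ agrees near $K$ with a solution on $\Sigma$, then $m(W)=0$ and $q(W)\in\C$ for every hole $W$.
\item Suppose that $m(W)=0$ and that $q(W)$ lies in the relative interior of $\C$, for every hole $W$. Then the bundle extends to $\Sigma$, and on any such extension there is a solution which agrees with $x$ near $K$.
\end{enumerate}
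\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{lemBundle} and from $q(W)=\int_W\rho_\z$. For the second, extend the bundle by Lemma~\ref{lemBundle}. By Theorem~\ref{thmExt}, applied to $\widehat K$, it is enough to fill each hole $W$.

We begin with the matter fields. Cut them off inside a thin collar of $\partial W$ in $W$. The remaining charge $q_0=\int_W\rho_\z$ lies in $\C$ and tends to zero with the width of the collar. So we may assume that $q(W)-q_0\in\C$. This difference is a finite sum of values of the quadratic map $\rho_\z$. We realize each summand by a bump of matter in a separate small ball of $W$. Now $\int_W\rho_\z=q(W)$.

Next we extend the connection. Let $\xi_1$ be a regular element of a maximal Abelian subalgebra of $\g$, and let $\xi_2$ have a non-zero component in every real root space. The common centralizer of $\xi_1$ and $\xi_2$ is $\z$. Extend $A$ to $W$ so that, in coordinates $u^i$ centred at an interior point $o$,
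\[
A=u^1(\xi_1\,\dd u^2+\xi_2\,\dd u^3).
\]
A parallel section of $\ad(P)$ commutes with the curvature, so its value at $o$ lies in $\z$. On a connected set containing $o$, it is therefore a constant in $\z$.

Finally extend $E$ arbitrarily, and put $r=\rho-\dd_AE$. This form has compact support in $\Int W$, and $\int_Wr_\z=0$ by Stokes' theorem. Choose a connected domain $\Omega\subseteq\Int W$ whose interior contains $o$ and $\supp r$. Lemma~\ref{lemLin}, applied to the pair $(A,0)$, gives a smooth form $e$ supported in $\Omega$ with $\dd_Ae=r$. Replacing $E$ by $E+e$ completes the proof.
\end{proof}

\subsection{Failure and recovery of locality}

\begin{example}[Non-injective push-forwards]\label{exaYM}
Take $U=\R^3\setminus\{0\}$ and $\Sigma=\R^3$.

Suppose that $\pi_1(G)\neq0$ and that the bundle is dynamical. Some bundle over $U$ is non-trivial on the unit sphere. Any connection on it, with all other fields zero, is a solution. Let $O$ be one on the solutions whose bundle is non-trivial on the unit sphere, and zero on the others. This is a non-zero observable whose push-forward vanishes.

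Suppose instead that $\C\neq\z$. Choose $q\in\z\setminus\C$ and a smooth function $\beta$ which vanishes on $\C$ and has $\beta(q)=1$. Let $\alpha=a(r)\,\dd r$, where $r$ is the radius and $a\in C_c^\infty(0,\infty)$ is non-negative with integral one. Put
\[
O=\beta\Big(\int_U\alpha\wedge E_\z\Big).
\]
This observable equals one on the Coulomb field of charge $q$ in the trivial bundle. For a solution on $\R^3$, the integral is an average of the charges contained in balls, so it lies in $\C$. Hence the push-forward of $O$ vanishes.
\end{example}

\begin{theorem}\label{thmYM}
Consider the Yang--Mills model with group $G$ and matter representations $V$, $V'$.
\begin{enumerate}
\item With dynamical bundles, all open inclusions of three-manifolds are local if and only if $G$ is simply connected.
\item With fixed bundles, they are all local if and only if $\C=\z$.
\end{enumerate}
In both cases locality comes with the extension property.
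\end{theorem}

\begin{proof}
A simply connected compact group has $\z=0$, so all charges vanish. With a fixed bundle the magnetic charges vanish, and if $\C=\z$ every electric charge lies in the interior of $\C$. In both situations Theorem~\ref{thmFill}, applied to each component of $\Sigma$, gives the extension property. Example~\ref{exaYM} proves the converse statements.
\end{proof}

\begin{remark}[The Maxwell--Dirac system]
For $G=U(1)$ and one charged Dirac field, $\C$ is a half-line, so locality fails. It cannot be restored by a quotient without losing the Dirac field. Indeed, every solution on $S^3$ has total charge zero, hence $\psi=0$. For a ball in $S^3$, all the observables $\int f|\psi|^2$ therefore have zero push-forward, and any local quotient must set them to zero. On the other hand, one charged scalar, or two Dirac fields with charges of opposite sign, restore locality for fixed bundles.
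\end{remark}

\begin{remark}[Which fields remove the magnetic violation]
If $\pi_1(G)\neq0$, no choice of $V$ and $V'$ helps, as was expected in \cite{Ben14}. What helps is to enlarge the gauge group. The Standard Model is local for fixed bundles, because the Higgs field carries hypercharge, but not for dynamical bundles. Theories with group $SU(2)$, $SU(5)$ or $\mathrm{Spin}(10)$ are local in both senses, for any Higgs sector. The physical mechanism is that of the monopole of 't~Hooft and Polyakov \cite{tH74,Pol74}.
\end{remark}

\subsection{Covariant classical field theory}

We now drop the matter fields and construct the theory on spacetimes. Cauchy hypersurfaces are smooth and spacelike. We use two published results.
\begin{itemize}
\item On a four-dimensional globally hyperbolic spacetime, every smooth solution of Gauss' law on a Cauchy hypersurface is the datum of a global smooth Yang--Mills field, unique up to gauge transformations (Chru\'sciel and Shatah \cite{CS97}).
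\item In a globally hyperbolic spacetime, every compact acausal spacelike hypersurface with boundary is contained in a Cauchy hypersurface (Bernal and S\'anchez \cite[Theorem~1.1]{BS06}).
\end{itemize}

For a domain $K\subseteq\Sigma$, let $\X(K)$ be the affine Fr\'echet space of smooth pairs $(A,E)$ on $K$. It carries the constant two-form
\[
\omega\big((a,e),(a',e')\big)=\int_K\la a\wedge e'\ra-\la a'\wedge e\ra .
\]
Smoothness on such spaces is meant in the sense of Bastiani.

\begin{definition}
A \emph{regular functional} on $K$ is a smooth gauge invariant function $O$, defined on an invariant open subset of $\X(K)$ containing all solutions of Gauss' law, such that $\dd O=\omega(X_O,\cdot)$ for a smooth map $X_O$ with values in the variations supported in a fixed compact subset of $\Int K$. For dynamical bundles, one such function is given for each bundle over $K$, compatibly with isomorphisms. We denote by $\A(\Sigma)$ the algebra of functions on $\Sol(\Sigma)$ defined by regular functionals on all domains $K\subseteq\Sigma$.
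\end{definition}

Integrals of gauge invariant differential polynomials against test functions are regular, and so are the observables of Example~\ref{exaYM}. A regular functional on $K$ is also one on any larger domain.

\begin{lemma}\label{lemPoisson}
The formula $\{O,O'\}=\omega(X_O,X_{O'})$ makes $\A(\Sigma)$ a Poisson algebra.
\end{lemma}

\begin{proof}
The symmetry of second derivatives reads $\omega(DX_O\,v,w)=\omega(DX_O\,w,v)$. It follows that $\{O,O'\}$ is regular, with vector field $DX_O\,X_{O'}-DX_{O'}\,X_O$. Since $\omega$ is constant, the same symmetry gives the Jacobi identity. It remains to show that $\{O,O'\}$ vanishes on $\Sol(\Sigma)$ if $O$ does. The solution space has singular points, and we follow the method of \cite{AMM81} of working inside a symmetry type.

Let $O$ and $O'$ be regular on $K$, let $x\in\Sol(\Sigma)$, and put $X=X_{O'}(x)$. Let $\Gamma$ be the group of gauge transformations over $K$ which fix $x$. It is a compact Lie group, and its Lie algebra is the space $\mathfrak s$ of Lemma~\ref{lemLin} for $\Omega=K$. Gauge invariance of $O'$ implies that $LX=0$ and that $X$ is $\Gamma$-invariant. By averaging over $\Gamma$ we make $Q$ equivariant.

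If $y=(a,e)$ is $\Gamma$-invariant, then $a$ commutes with $\mathfrak s$, so $[a\wedge e]$ annihilates $\mathfrak s$. For small real $s$ we can therefore solve
\[
y=sX-Q[a\wedge e]
\]
by contraction among the $\Gamma$-invariant elements of $W^{1,p}_K$. As $Q$ gains one derivative, induction gives $y=O(s)$, and then $y-sX=O(s^2)$, in every $W^{m,p}_K$. Moreover $Ly+[a\wedge e]=0$, which says that $x+y\in\Sol(\Sigma)$. Hence $O(x+y)=0$. Dividing by $s$ and letting $s\to0$ gives $\dd O_x(X)=0$, as required.
\end{proof}

Let $M$ be a four-dimensional globally hyperbolic spacetime. For each Cauchy hypersurface $\Sigma$, the elements of $\A(\Sigma)$ are gauge invariant functions of the Yang--Mills fields on $M$. By \cite{CS97}, different elements give different functions.

\begin{lemma}\label{lemSlice}
This algebra of functions and its bracket do not depend on $\Sigma$.
\end{lemma}

\begin{proof}
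We need an evolution which is defined off the constraint set. Fix a timelike vector field $Y$ on $M$ and an invariant lift of it to $P$. Call a connection \emph{temporal} if this lift is horizontal. Every connection is gauge equivalent to a temporal one. The Euler--Lagrange equation of the Yang--Mills action, restricted to temporal connections, is
\begin{equation}\label{eqRed}
\iota_Y\,\dd_A{*F_A}=0 .
\end{equation}
Treat the curvature $F$ as an independent unknown, and consider the system
\[
\mathcal L_YA=\iota_YF,\qquad \iota_Y\dd_AF=0,\qquad \iota_Y\dd_A{*F}=0 .
\]
It implies $\iota_Y(F-F_A)=0$ and $\mathcal L_Y(F-F_A)=0$, so it is equivalent to \eqref{eqRed} when $F=F_A$ initially. It is a semilinear symmetric hyperbolic system \cite{Ger96}. Its energy current for $F$ is the Maxwell stress tensor contracted with $Y$, so all spacelike hypersurfaces are admissible and propagation is causal. Its Cauchy data are arbitrary pairs $(A,E)$, where $E$ is the pull-back of $*F$.

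Let $O$ be regular on $K\subseteq\Sigma$, and let $\Sigma'$ be another Cauchy hypersurface. Choose a domain $K'\subseteq\Sigma'$ whose interior contains $J(K)\cap\Sigma'$. The set
\[
C=\big(J^-(K)\cap J^+(\Sigma')\big)\cup\big(J^+(K)\cap J^-(\Sigma')\big)
\]
is a compact subset of the Cauchy development of $\Int K'$. Consider the data in $\X(K')$ for which \eqref{eqRed} has a solution near $C$. By the standard stability and smooth dependence results for symmetric hyperbolic systems, these data form an open set, and evolution defines a smooth map $\E$ from this set to $\X(K)$. The map is equivariant, because gauge transformations extend constantly along $Y$. By \cite{CS97}, applied to the development of $\Int K'$, all solutions of Gauss' law on $K'$ lie in this open set, and $\E$ evolves them by the full Yang--Mills equation. So $O\circ\E$ and $O$ define the same function of the Yang--Mills fields on $M$.

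Let $x'$ be a point where $O\circ\E$ is defined. Let $u$ solve the linearization of \eqref{eqRed} along the evolution of $x'$, with data $X_O(\E x')$ on $\Sigma$. Between $\Sigma$ and $\Sigma'$ it is supported in $C$. Its data on $\Sigma'$ are thus supported in $J(K)\cap\Sigma'$, and they depend smoothly on $x'$. Since \eqref{eqRed} is variational, its symplectic current is conserved. Therefore $\omega_{\Sigma'}(u,v)=\omega_\Sigma(u,v)$ for every linearized solution $v$ near $C$. This says that $O\circ\E$ is regular, with $X_{O\circ\E}(x')=u|_{\Sigma'}$. It also gives $\{O\circ\E,O'\circ\E\}=\{O,O'\}\circ\E$. Exchanging $\Sigma$ and $\Sigma'$ completes the proof.
\end{proof}

We denote the resulting Poisson algebra by $\A(M)$. For fixed bundles, the morphisms below are bundle maps covering causal embeddings.

\begin{theorem}\label{thmFunctor}
For every compact connected Lie group $G$, pure Yang--Mills theory defines a covariant functor $\A$ from four-dimensional globally hyperbolic spacetimes to Poisson algebras. This functor satisfies causality and the time-slice axiom. With fixed bundles, it satisfies the locality axiom if and only if $G$ is semisimple. With dynamical bundles, it does so if and only if $G$ is simply connected.
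\end{theorem}

\begin{proof}
Identify the source $M$ of a causal embedding with a causally convex open subset of the target $N$. Push forward functions by restricting Yang--Mills fields from $N$ to $M$. This is functorial.

Let $O$ be regular on a domain $K$ of a Cauchy hypersurface $\Sigma_M$ of $M$. A compact neighbourhood of $K$ in $\Sigma_M$ is acausal in $N$. By \cite{BS06} it lies in a Cauchy hypersurface $\Sigma_N$ of $N$. Working on $\Sigma_N$, as Lemma~\ref{lemSlice} permits, we see that the push-forward lands in $\A(N)$ and preserves brackets.

For causally disjoint regions $M_1,M_2\subseteq N$, the union of two such domains is acausal, so it lies in one Cauchy hypersurface of $N$. The vector fields of the two functionals have disjoint supports there, and their bracket vanishes. This is causality. If $M$ contains a Cauchy hypersurface of $N$, then $\Sigma_M$ is a Cauchy hypersurface of $N$ and $\A(M)=\A(\Sigma_M)=\A(N)$. This is the time-slice axiom.

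Assume the stated condition on $G$, and suppose that the push-forward of $O$ vanishes. Take any Yang--Mills field on $M$. By Theorem~\ref{thmFill}, its Cauchy data agree near $K$ with a solution of Gauss' law on $\Sigma_N$. By \cite{CS97}, the latter comes from a Yang--Mills field on $N$. So $O$ vanishes on the given field, and locality holds.

If the condition on $G$ fails, let $N$ be Minkowski spacetime and let $M$ be the Cauchy development of $\R^3\setminus\{0\}$. Here $\C=\{0\}$, and Example~\ref{exaYM} gives a non-zero element in the kernel of $\A(M)\to\A(N)$.
\end{proof}

\section{Einstein equation}\label{secGR}

When the metric is dynamical, the role of causal embeddings is played by open inclusions of Cauchy hypersurfaces. Theorem~\ref{thmExt} settles the inclusions without holes. We now show that every hole produces a violation of locality.

\subsection{Failure of locality}

For a closed Riemannian spin manifold $S$, let $\lambda(S)$ be the smallest modulus of an eigenvalue of its Dirac operator. It depends continuously on the metric. The following inequality is due to Raulot \cite[Theorem~2]{Rau22}.

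\begin{lemma}\label{lemDirac}
Let $W$ be a compact connected spin manifold with non-empty boundary $S$. Let $(g,k)$ satisfy \eqref{eqEinstein} on $W$ with $\mu\geq|J|$. Let $\nu$ be the outward unit normal and $H=\Div_S\nu$ the mean curvature. Then
\[
\min_S\big(H-|\pi(\nu,\cdot)|\big)\leq2\lambda(S).
\]
\end{lemma}

\begin{proof}
Since $S$ may be disconnected, we recall the argument, in the form given for $k=0$ in \cite[Appendix~A]{Bar24}. Let $\widehat\nabla$ and $\widehat D$ be Witten's connection and Dirac operator. For a solution of $\widehat D\zeta=0$, Witten's identity \cite{BC05} and $\mu\geq|J|$ give
\[
\int_W|\widehat\nabla\zeta|^2\leq\int_S\Big(\la D_S\zeta,\zeta\ra-\tfrac12\big(H-|\pi(\nu,\cdot)|\big)|\zeta|^2\Big).
\]
The boundary Dirac operator $D_S$ anticommutes with Clifford multiplication by $\nu$. Put $\lambda=\lambda(S)$, and require $\zeta|_S$ to lie in the spectral subspace of $D_S$ for $(-\infty,\lambda]$. This boundary condition is elliptic, and its adjoint is given by $(-\infty,-\lambda)$. As $\widehat D$ is formally self-adjoint, the two indices are opposite. Their difference is the dimension of the spectral subspace for $[-\lambda,\lambda]$, which is positive \cite{BB12}. So a non-zero solution $\zeta$ exists. If it vanished on $S$, it would be $\widehat\nabla$-parallel and hence zero. Since $\int_S\la D_S\zeta,\zeta\ra\leq\lambda\int_S|\zeta|^2$, the claim follows.
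\end{proof}

The next example violates this inequality along the whole boundary of an arbitrary domain. Its boundary behaviour is that of the zero area singularities of Bray and Jauregui \cite{BJ13}, which generalize the Schwarzschild metric of negative mass.

\begin{example}[Solutions whose holes cannot be filled]\label{exaGR}
Assume $\V\geq0$. Let $D$ be a domain in a spin manifold, and suppose that every component of $D$ has non-empty boundary. Choose a metric $g_0$ on $D$ which, in a coordinate cube of each component, equals
\[
\dd t_1^2+e^{2f}\dd t_2^2+e^{-2f}\dd t_3^2+\dd t_4^2+\dots+\dd t_n^2,\qquad f=j^{-1/2}\sin(jt_1).
\]
Its scalar curvature in the cube is $-2j\cos^2(jt_1)$, while the metric stays uniformly close to the flat one. Testing with a fixed function supported in the cube shows that, for large $j$, the operator
\[
L_0=-\tfrac{4(n-1)}{n-2}\Delta_{g_0}+\Scal_{g_0}
\]
has negative first Dirichlet eigenvalue on each component. Consider the problem
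\[
L_0u=-u^{\frac{n+2}{n-2}},\qquad u|_{\partial D}=0 .
\]
A small multiple of the positive first eigenfunction is a subsolution, and a large constant is a supersolution. So there is a solution $u\in C^3(D)$ which is smooth and positive in the interior. It dominates the subsolution, so Hopf's lemma gives $\dd u\neq0$ on $\partial D$.

The metric $g=u^{4/(n-2)}g_0$ has scalar curvature $-1$. Put $k=\tau g$, where $n(n-1)\tau^2=1+2\V(0)$. With the trivial bundle and all other fields zero, this is a solution on $\Int D$.

For small $\delta>0$, the domain $K=\{u\geq\delta\}$ is obtained from $D$ by removing a collar. Let $S$ be any union of components of $\partial K$, and let $\nu$ point into $K$. Then $|\pi(\nu,\cdot)|=(n-1)|\tau|$, and
\[
H=\delta^{-\frac2{n-2}}\Big(H_{g_0}+\frac{2(n-1)}{n-2}\,\frac{|\dd u|_{g_0}}{\delta}\Big),\qquad
\lambda(S,g)=\delta^{-\frac2{n-2}}\,\lambda(S,g_0).
\]
As $\delta\to0$, the quantities $H_{g_0}$ and $\lambda(S,g_0)$ stay bounded, and $|\dd u|_{g_0}$ stays bounded away from zero. For small $\delta$ we conclude that
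\begin{equation}\label{eqViol}
\min_S\big(H-|\pi(\nu,\cdot)|\big)>2\lambda(S).
\end{equation}
\end{example}

\subsection{A Runge theorem}

\begin{theorem}\label{thmRunge}
Consider the Einstein model with $\V\geq0$ on a connected manifold $\Sigma$. Assume either that $n=3$, with any $G$ and $V$ and dynamical bundles, or that $n\geq3$, $G$ is trivial and $\Sigma$ is spin. For a non-empty open set $U\subseteq\Sigma$, the following statements are equivalent:
\begin{enumerate}
\item $\Sigma\setminus U$ has no compact component;
\item For every solution on $U$ and every compact $K\subseteq U$, some solution on $\Sigma$ agrees with it near $K$;
\item The inclusion $U\subseteq\Sigma$ is local.
\end{enumerate}
The implications $1\Rightarrow2\Rightarrow3$ need neither the sign of $\V$ nor the spin condition.
\end{theorem}

\begin{proof}
Assume the first statement. We may take $K$ to be a domain, and then $\widehat K\subseteq U$ by Lemma~\ref{lemTop}. The bundle extends from $\widehat K$ to $\Sigma$, by Lemma~\ref{lemBundle} if $n=3$ and trivially otherwise. Theorem~\ref{thmExt} gives the second statement. The third follows, as noted after Definition~\ref{defObs}.

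Now suppose that $\Sigma\setminus U$ has a compact component. Oriented three-manifolds are spin, so in both cases we can fix a spin structure on $\Sigma$. Take $D\subseteq U$ from Lemma~\ref{lemTop}. Since $D\neq\Sigma$, every component of $D$ has non-empty boundary. Example~\ref{exaGR} gives a solution near a domain $K$ which, like $D$, has no holes in $U$ and has a hole $W$ in $\Sigma$. By Theorem~\ref{thmExt}, applied to each component of $U$, this solution agrees near $K$ with some $x\in\Sol(U)$.

Put $S=\partial W\subseteq U$. The outward normal $\nu$ of $W$ points into $K$. The function
\[
O=\max\Big\{0,\ \min_S\big(H-|\pi(\nu,\cdot)|\big)-2\lambda(S)\Big\}
\]
is an observable on $U$, and $O(x)>0$ by \eqref{eqViol}. Every solution on $\Sigma$ satisfies $\mu\geq|J|$ on $W$. By Lemma~\ref{lemDirac}, the push-forward of $O$ vanishes. So the inclusion is not local.
\end{proof}

\begin{remark}
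If $\Sigma$ is closed, no non-empty proper open subset is local, not even a ball. Maxwell fields on a ball, by contrast, have the extension property in every three-manifold, since all charges in Theorem~\ref{thmFill} vanish. The last part of the proof uses only the dominant energy condition. So the violation persists for any matter model which obeys that condition and contains the solution $x$.
\end{remark}

We end with three consequences for the vacuum equation. Spaces of data carry the topology of smooth convergence on compact sets.

\begin{corollary}\label{corVacuum}
Consider the vacuum Einstein equation in space dimension $n\geq3$, with any cosmological constant.
\begin{enumerate}
\item Let $M$ be a globally hyperbolic solution with Cauchy hypersurface $U$, and embed $U$ as a Runge subset of a connected manifold $\Sigma$. Then every compact subset of $M$ has a neighbourhood which embeds isometrically in a globally hyperbolic solution with Cauchy hypersurface $\Sigma$.
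\item For every connected non-compact $\Sigma$, the space $\Sol(\Sigma)$ is non-empty and weakly contractible.
\item The group of compactly supported diffeomorphisms of $\R^n$ has a dense orbit in $\Sol(\R^n)$. In particular, every continuous invariant function on $\Sol(\R^n)$ is constant.
\end{enumerate}
\end{corollary}

\begin{proof}
A compact subset of $M$ lies in the Cauchy development of the interior of some domain $K\subseteq U$. Extend the data from $K$ to $\Sigma$ by Theorem~\ref{thmRunge}, and take the maximal development \cite{CG69}. The first statement follows from the uniqueness of developments.

Theorem~\ref{thmExt} with $K=\emptyset$ shows that $\Sol(\Sigma)$ is non-empty. Take a continuous family of solutions parametrized by a sphere. The space of all data is convex, so the family extends to data $x_b$ parametrized by the closed unit ball, with $x_b=x_{b/|b|}$ for $|b|\geq\frac12$. Let $t(b)\in[0,1]$ be continuous, equal to one for $|b|\leq\frac12$ and to zero for $|b|=1$. Run the proof of Theorem~\ref{thmExt} with $K=\emptyset$, replacing $x_b$ at each step by $\Psi_{t(b)}^*(x_b+y_b)$. For $|b|\geq\frac12$ we have $y_b=0$, so these data remain global solutions. For $|b|=1$ they never change. For $|b|\leq\frac12$ they become solutions near the next domain. The limit is a continuous family of solutions which fills the given sphere. This proves the second statement.

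Let $x,x'\in\Sol(\R^n)$ and let $B$ be a closed ball. Choose a compactly supported diffeomorphism $\Psi$ which translates $B$ to a disjoint ball. The domain $B\cup\Psi(B)$ has no holes. By Theorem~\ref{thmExt}, there is a solution $x''$ with $x''=x$ and $\Psi^*x''=x'$ on $B$. So the orbit of every non-empty open subset of $\Sol(\R^n)$ is dense. This space is separable and completely metrizable, and Baire's theorem yields a dense orbit.
\end{proof}

The last statement complements the results of Torre \cite{Tor93} on the absence of local observables, and those of Panagiotopoulos, Sparling and Christodoulou \cite{PSC23} on the absence of complete ones. For recent work on the topology of spaces of vacuum data, see \cite{GG26}.

\section{Concluding remarks}\label{secEnd}

In the models considered here, locality can fail only at holes, and it does so for three reasons. A magnetic charge is topological, and it disappears when the gauge group is simply connected. An electric charge obstructs when the matter fields cannot carry it. In gravity the obstruction is an inequality, and it is present at every hole. Gauge symmetry as such is compatible with all the axioms of general local covariance, as Theorem~\ref{thmFunctor} shows.

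Some limitations should be stated. With matter fields we have worked with Cauchy data; the passage to spacetimes requires a global existence theorem, and we have made it only for pure Yang--Mills fields. Our spinors commute, and the sign of their charge density has no counterpart for anticommuting fields. The necessity of the Runge condition is proved only for non-negative potentials and, above dimension three, for spin manifolds. The extensions given by Theorem~\ref{thmExt} need not be complete.

Finally, all our results are classical. They do imply locality for any functorial deformation of the local theories over $\R[[\hbar]]$ whose algebras are $\hbar$-adically separated and have no $\hbar$-torsion: one divides an element of the kernel by the highest possible power of $\hbar$ and passes to the classical limit. Constructing such a deformation of the functor $\A$, exact in the coupling as proposed in \cite{BSS18}, is the natural next problem.

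\begin{thebibliography}{CHMP21}\small

\bibitem[AMM81]{AMM81} J.~M. Arms, J.~E. Marsden and V.~Moncrief, \emph{Symmetry and bifurcations of momentum mappings}, Commun. Math. Phys. \textbf{78} (1981), 455.

\bibitem[B\"ar24]{Bar24} C.~B\"ar, \emph{Dirac eigenvalues and the hyperspherical radius}, arXiv:2407.21704.

\bibitem[BB12]{BB12} C.~B\"ar and W.~Ballmann, \emph{Boundary value problems for elliptic differential operators of first order}, Surv. Differ. Geom. \textbf{17} (2012), 1.

\bibitem[BBS20]{BBS20} M.~Benini, S.~Bruinsma and A.~Schenkel, \emph{Linear Yang--Mills theory as a homotopy AQFT}, Commun. Math. Phys. \textbf{378} (2020), 185.

\bibitem[BC05]{BC05} R.~Bartnik and P.~T. Chru\'sciel, \emph{Boundary value problems for Dirac-type equations}, J. Reine Angew. Math. \textbf{579} (2005), 13.

\bibitem[BDHS14]{BDHS14} M.~Benini, C.~Dappiaggi, T.-P. Hack and A.~Schenkel, \emph{A $C^*$-algebra for quantized principal $U(1)$-connections on globally hyperbolic Lorentzian manifolds}, Commun. Math. Phys. \textbf{332} (2014), 477.

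\bibitem[Ben14]{Ben14} M.~Benini, \emph{Locality in Abelian gauge theories over globally hyperbolic spacetimes}, PhD thesis, University of Pavia, 2014, arXiv:1503.00131.

\bibitem[BFV03]{BFV03} R.~Brunetti, K.~Fredenhagen and R.~Verch, \emph{The generally covariant locality principle: A new paradigm for local quantum field theory}, Commun. Math. Phys. \textbf{237} (2003), 31.

\bibitem[BJ13]{BJ13} H.~L. Bray and J.~L. Jauregui, \emph{A geometric theory of zero area singularities in general relativity}, Asian J. Math. \textbf{17} (2013), 525.

\bibitem[BS06]{BS06} A.~N. Bernal and M.~S\'anchez, \emph{Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions}, Lett. Math. Phys. \textbf{77} (2006), 183.

\bibitem[BSS14]{BSS14} C.~Becker, A.~Schenkel and R.~J. Szabo, \emph{Differential cohomology and locally covariant quantum field theory}, arXiv:1406.1514.

\bibitem[BSS18]{BSS18} M.~Benini, A.~Schenkel and U.~Schreiber, \emph{The stack of Yang--Mills fields on Lorentzian manifolds}, Commun. Math. Phys. \textbf{359} (2018), 765.

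\bibitem[CD03]{CD03} P.~T. Chru\'sciel and E.~Delay, \emph{On mapping properties of the general relativistic constraints operator in weighted function spaces, with applications}, M\'em. Soc. Math. Fr. \textbf{94} (2003).

\bibitem[CG69]{CG69} Y.~Choquet-Bruhat and R.~Geroch, \emph{Global aspects of the Cauchy problem in general relativity}, Commun. Math. Phys. \textbf{14} (1969), 329.

\bibitem[CHMP21]{CHMP21} H.~Casini, M.~Huerta, J.~M. Mag\'an and D.~Pontello, \emph{Entropic order parameters for the phases of QFT}, JHEP \textbf{04} (2021), 277.

\bibitem[CIP05]{CIP05} P.~T. Chru\'sciel, J.~Isenberg and D.~Pollack, \emph{Initial data engineering}, Commun. Math. Phys. \textbf{257} (2005), 29.

\bibitem[CM10]{CM10} M.~Costabel and A.~McIntosh, \emph{On Bogovski\u\i\ and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. \textbf{265} (2010), 297.

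\bibitem[Cor00]{Cor00} J.~Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Commun. Math. Phys. \textbf{214} (2000), 137.

\bibitem[CR22]{CR22} S.~Czimek and I.~Rodnianski, \emph{Obstruction-free gluing for the Einstein equations}, arXiv:2210.09663.

\bibitem[CS97]{CS97} P.~T. Chru\'sciel and J.~Shatah, \emph{Global existence of solutions of the Yang--Mills equations on globally hyperbolic four dimensional Lorentzian manifolds}, Asian J. Math. \textbf{1} (1997), 530.

\bibitem[Czi18]{Czi18} S.~Czimek, \emph{An extension procedure for the constraint equations}, Ann. PDE \textbf{4} (2018), arXiv:1609.08814.

\bibitem[Del12]{Del12} E.~Delay, \emph{Smooth compactly supported solutions of some underdetermined elliptic PDE, with gluing applications}, Comm. Partial Differential Equations \textbf{37} (2012), 1689.

\bibitem[DL12]{DL12} C.~Dappiaggi and B.~Lang, \emph{Quantization of Maxwell's equations on curved backgrounds and general local covariance}, Lett. Math. Phys. \textbf{101} (2012), 265.

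\bibitem[Ger96]{Ger96} R.~Geroch, \emph{Partial differential equations of physics}, arXiv:gr-qc/9602055.

\bibitem[GG26]{GG26} R.~Gicquaud and J.~Gl\"ockle, \emph{On the topology of the space of vacuum initial data sets}, arXiv:2609.39987.

\bibitem[Gro86]{Gro86} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[LL75]{LL75} L.~D. Landau and E.~M. Lifshitz, \emph{The classical theory of fields}, 4th ed., Pergamon, 1975.

\bibitem[MOT23]{MOT23} Y.~Mao, S.-J. Oh and Z.~Tao, \emph{Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties}, arXiv:2308.13031.

\bibitem[OT19]{OT19} S.-J. Oh and D.~Tataru, \emph{The hyperbolic Yang--Mills equation for connections in an arbitrary topological class}, Commun. Math. Phys. \textbf{365} (2019), 685.

\bibitem[Pol74]{Pol74} A.~M. Polyakov, \emph{Particle spectrum in quantum field theory}, JETP Lett. \textbf{20} (1974), 194.

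\bibitem[PSC23]{PSC23} A.~Panagiotopoulos, G.~Sparling and M.~Christodoulou, \emph{Incompleteness theorems for observables in general relativity}, Phys. Rev. Lett. \textbf{131} (2023), 171402.

\bibitem[Rau22]{Rau22} S.~Raulot, \emph{Nonexistence of DEC spin fill-ins}, C. R. Math. Acad. Sci. Paris \textbf{360} (2022), arXiv:2204.02146.

\bibitem[SDH14]{SDH14} K.~Sanders, C.~Dappiaggi and T.-P. Hack, \emph{Electromagnetism, local covariance, the Aharonov--Bohm effect and Gauss' law}, Commun. Math. Phys. \textbf{328} (2014), 625.

\bibitem[tH74]{tH74} G.~'t~Hooft, \emph{Magnetic monopoles in unified gauge theories}, Nucl. Phys. B \textbf{79} (1974), 276.

\bibitem[Tor93]{Tor93} C.~G. Torre, \emph{Gravitational observables and local symmetries}, Phys. Rev. D \textbf{48} (1993), R2373.

\end{thebibliography}

\end{document}
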